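# Paracyclic structures, perverse sheaves and the vanishing of obstructions to deformations of pseudofunctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgueta proved that the obstruction to extending an $n^{th}$-order deformation of a $K$-linear pseudofunctor $\mathcal F$ is a 3-cocycle in its deformation complex $X^\bullet(\mathcal F)$. We study which cohomology classes occur in this way. We first show that adjoints make $X^\bullet(\mathcal F)$ a para-cocyclic module. In characteristic zero, if its monodromy has finite order and $H^1=0$, all obstructions lie in the part of $H^3$ killed in Connes' spectral sequence. We then use the hard Lefschetz theorem to prove that this spectral sequence degenerates for the forgetful functor on comodules over the bosonization of any complex Nichols algebra over a finite group. For these functors all obstructions of all orders vanish, although $H^3$ need not. It follows that the schemes of Hopf 2-cocycles and of Drinfeld twists of a finite-dimensional such bosonization are smooth.

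## 1. Introduction

In [E], Elgueta proved that the obstruction to extending a purely pseudofunctorial $n^{th}$-order deformation of a $K$-linear unitary pseudofunctor $\mathcal F$ is a 3-cocycle, and that an extension exists when its class is zero (Theorem 8.1 there). For 2-categories with one object this is the deformation theory of monoidal functors of Davydov [Da] and Yetter [Y]. In that case much more is now known. The complex is a homotopy Gerstenhaber algebra, or $E_2$-algebra, whose bracket gives the obstructions (Maszczyk [Mas], Batanin and Davydov [BD]). Its cohomology is a relative Ext [FGS], and it vanishes in positive degrees for fusion categories in characteristic zero [ENO]. For identity functors there is an $E_3$-structure [BD], which kills this bracket. For other functors with $H^3\ne0$, these results do not say whether the obstructions vanish.

Our first purpose is to locate the obstructions more precisely. When the 1-morphisms of the source have adjoints, cochains can be rotated, and this gives a Connes operator $B$. Theorem 7.1 says that, if the full rotation has finite order and $H^1=0$, every obstruction class is represented by a cochain $B\xi_4$ with
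$$\delta\xi_4+B\xi_6=0,\qquad \delta\xi_6+B\xi_8=0,\qquad\dots$$
This applies, for instance, to the forgetful functor of any finite-dimensional Hopf algebra in characteristic zero. The mechanism is that of the noncommutative Bogomolov–Tian–Todorov theorems [KKP], [TV], [T]. For Hopf algebras the rotation is that of Hopf cyclic theory [CM], [Me].

Our second and main purpose is to prove a vanishing theorem. Let $V$ be a finite-dimensional complex Yetter–Drinfeld module over a finite group $G$, let $R$ be its Nichols algebra, and let $H=R\#\mathbb CG$. Theorem 7.3 says that *every $n^{th}$-order deformation of the forgetful functor on $H$-comodules extends to a formal deformation*. The group may be nonabelian, and $R$ may have infinite dimension and unknown relations. When $\dim H<\infty$, the same holds for every fiber functor on $H$-comodules or on $H$-modules.

The closest earlier results come from the lifting problem for pointed Hopf algebras. García and Mastnak [GM] integrate Hochschild 2-cocycles by exponentiation under commutation hypotheses, but exponentials do not suffice in general [GS]. Following the strategy of [A+], Angiono and García Iglesias [AG] construct the cocycle deformations of all finite-dimensional Nichols algebras of diagonal type from their explicit presentations. Our argument uses no presentation. It also shows that the Gerstenhaber bracket of $\mathrm{Ext}_H(\mathbb C,\mathbb C)$ is zero, which Karadağ and Witherspoon [KW] proved for quantum elementary abelian groups.

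The geometry enters through Kapranov and Schechtman's description of graded braided bialgebras by perverse sheaves on symmetric products [KS1], [KS2], [KS3]. Ma [Ma] has combined this description with weights to study Hurwitz spaces. The new step here identifies the cyclic homology of the bar construction with a stalk that is equivariant for rotations of the plane. Some hypothesis on $H$ is necessary: Example 7.8 gives a nonzero obstruction for a graded pointed Hopf algebra that is not generated in degrees zero and one.

The paper is arranged as follows. Section 2 fixes notation. Section 3 constructs the rotation, and Section 4 relates it to the obstruction cocycle. Sections 5 and 6 compute the cyclic homology of graded braided bialgebras and prove degeneration. Section 7 contains the main theorems and their consequences.

## 2. Preliminaries

Throughout, $K$ is a field of characteristic zero, and $\mathcal F:\mathfrak C\to\mathfrak D$ is a $K$-linear unitary pseudofunctor between small $K$-linear 2-categories. We compose 1-morphisms from left to right. Horizontal composition is denoted by $\circ$ and vertical composition by a dot. Monoidal categories are treated as strict.

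For $p\ge1$, the space $X^p=X^p(\mathcal F)$ consists of the natural families of 2-morphisms
$$\varphi(f_1,\dots,f_p):\mathcal Ff_1\cdots\mathcal Ff_p\Rightarrow\mathcal F(f_1\cdots f_p).$$
We put $X^0=\prod_{Y\in|\mathfrak C|}\mathrm{End}(\mathrm{id}_{\mathcal FY})$. In [E] this term is zero, which makes no difference to cohomology in degrees $\ge2$. These spaces form a nonsymmetric operad, with identity $\mathbf 1\in X^1$ and
$$(\varphi\circ_i\psi)(f_1,\dots,f_{p+q-1})=\varphi(f_1,\dots,f_i\cdots f_{i+q-1},\dots)\cdot(1\circ\psi(f_i,\dots,f_{i+q-1})\circ1).$$

Let $\mu=\widehat{\mathcal F}\in X^2$, and let $e\in X^0$ be the family of identities. The pseudofunctor axioms read $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_ie=\mathbf 1$. Hence $X^\bullet$ is cosimplicial, with codegeneracies $\varphi\mapsto\varphi\circ_ie$ and coboundary
$$\delta\varphi=\mu\circ_2\varphi+\sum_{i=1}^p(-1)^i\varphi\circ_i\mu+(-1)^{p+1}\mu\circ_1\varphi .$$
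We write $H^\bullet(\mathcal F)$ for its cohomology. If $P$ is a suboperad containing $\mu$ and $e$, then $\bar P$ denotes its normalized subcomplex, defined by $\varphi\circ_ie=0$ for all $i$.

An *$n^{th}$-order deformation* is a polynomial $\mu_h=\mu+h\mu_1+\dots+h^n\mu_n$ such that
$$\mu_h\circ_1\mu_h-\mu_h\circ_2\mu_h\equiv h^{n+1}\Psi\pmod{h^{n+2}}\tag{2.1}$$
for some $\Psi\in X^3$. By [E, Theorem 8.1], $\delta\Psi=0$, and the extensions to order $n+1$ are the solutions of $\delta\mu_{n+1}=\Psi$. We omit the deformed unit constraints. They are determined by $\mu_h$, and they exist because the following proof makes $\mu_h$ equivalent to a normalized deformation.

**Lemma 2.1.** *Let $P\subset X^\bullet$ be a suboperad containing $\mu$ and $e$ whose inclusion is a quasi-isomorphism. Every $n^{th}$-order deformation has the same obstruction class as one with $\mu_1,\dots,\mu_n\in\bar P$.*

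*Proof.* Suppose $\mu_1,\dots,\mu_{k-1}\in\bar P$, where $k\le n$. By (2.1), $\delta\mu_k\in\bar P$. Since $\bar P\to X^\bullet$ is a quasi-isomorphism, $\mu_k+\delta\gamma\in\bar P$ for some $\gamma\in X^1$. Put $g=\mathbf 1+h^k\gamma$ and replace $\mu_h$ by $g^{-1}\circ_1((\mu_h\circ_1g)\circ_2g)$. This adds $\delta\gamma$ to $\mu_k$, fixes the lower terms and preserves (2.1). Truncating at order $n$ changes $\Psi$ by a coboundary. ∎

A *paracyclic object* is a simplicial object $C_\bullet$ with automorphisms $t$ of each $C_p$ such that
$$\partial_0t=\partial_p,\quad \partial_it=t\partial_{i-1},\quad s_0t=t^2s_p,\quad s_it=ts_{i-1}\qquad(1\le i\le p).$$
The operator $T=t^{p+1}$ commutes with all structure maps. In an additive category, Connes' operator $B$ on the normalized complex satisfies [GJ]
$$B^2=0,\qquad bB+Bb=1-T.\tag{2.2}$$
Para-cocyclic objects are defined dually.

If $T=1$, the normalized complex $(C,b,B)$ is a mixed complex. Its cyclic homology $HC_p$ is the homology of $(\bigoplus_{j\ge0}C_{p-2j},\,b+B)$. We say that it *degenerates* if every $b$-cycle $z_p$ extends to a sequence $z_p,z_{p+2},\dots$ with $Bz_q+bz_{q+2}=0$. This property passes to direct sums and summands. A finite-dimensional mixed complex degenerates if
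$$\dim HC_p=\sum_{j\ge0}\dim H_{p-2j}\quad\text{for all }p.\tag{2.3}$$
Indeed, (2.3) forces all differentials in the spectral sequence of the filtration by $j$ to vanish. One then places $z_p$ in a column with $j$ large.

## 3. Para-cocyclic structure on the deformation complex

In this section and the next, every 1-morphism of $\mathfrak C$ is assumed to have a left and a right adjoint.

For $m\ge1$, let $N^m$ be the space of rules $\xi$ that assign to each 2-morphism $\alpha:f_1\cdots f_m\Rightarrow\mathrm{id}$ a 2-morphism $\xi(\alpha):\mathcal Ff_1\cdots\mathcal Ff_m\Rightarrow\mathrm{id}$, naturally in the $f_i$. The formula $(\xi\circ_i\psi)(\alpha)=\xi(\alpha)\cdot(1\circ\psi\circ1)$ defines insertions of cochains, which obey the operadic associativity rules. Define $\nu\in N^1$ by $\nu(\alpha)=\mathcal F\alpha$, and put $\kappa=\nu\circ_1\mu\in N^2$.

**Lemma 3.1.** *For $p\ge0$, both $\varphi\mapsto\kappa\circ_1\varphi$ and $\varphi\mapsto\kappa\circ_2\varphi$ are bijections $X^p\to N^{p+1}$.*

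*Proof.* Fix $f_1,\dots,f_p$ with composite $g$. The functor $f\mapsto\mathrm{Hom}(gf,\mathrm{id})$ is represented by an adjoint $g^\vee$, with evaluation $\mathrm{ev}:gg^\vee\Rightarrow\mathrm{id}$. By the Yoneda lemma, a rule natural in $f_{p+1}$ is the same as a single 2-morphism $\xi(\mathrm{ev})$.

Now $\mathcal F(\mathrm{ev})\cdot\mu(g,g^\vee)$ is the evaluation of an adjunction between $\mathcal Fg$ and $\mathcal Fg^\vee$. Therefore
$$\xi(\mathrm{ev})=\mathcal F(\mathrm{ev})\cdot\mu(g,g^\vee)\cdot(\varphi\circ1)$$
for a unique $\varphi:\mathcal Ff_1\cdots\mathcal Ff_p\Rightarrow\mathcal Fg$. By the same uniqueness, $\xi$ is natural in $f_1,\dots,f_p$ exactly when $\varphi$ is. The second map is treated with the other adjoint. ∎

**Definition 3.2.** The *rotation* $\tau$ of $X^p$ is defined by $\kappa\circ_2\tau\varphi=\kappa\circ_1\varphi$. The *monodromy* of $\mathcal F$ is the operator $T$ given by $\tau^{p+1}$ on $X^p$.

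**Proposition 3.3.** *The rotation makes $X^\bullet$ a para-cocyclic module, and $T$ is an automorphism of the operad fixing $\mu$ and $e$.*

*Proof.* The pseudofunctor axioms give $\tau\mu=\mu$ and $\tau e=e$, and clearly $\tau\mathbf 1=\mathbf 1$. For $\varphi\in X^p$ and $\psi\in X^q$ we claim that
$$\tau(\varphi\circ_i\psi)=\begin{cases}\tau\varphi\circ_{i-1}\psi& i\ge2,\\ \tau\psi\circ_q\tau\varphi& i=1,\ q\ge1,\\ \tau^2\varphi\circ_p\tau\psi& i=1,\ q=0.\end{cases}\tag{3.1}$$
We have $\kappa\circ_1(\varphi\circ_i\psi)=(\kappa\circ_2\tau\varphi)\circ_i\psi$, which gives the first case. For $i=1$ this element equals
$$(\kappa\circ_1\psi)\circ_{q+1}\tau\varphi=(\kappa\circ_2\tau\psi)\circ_{q+1}\tau\varphi,$$
which gives the second. For $q=0$ it further equals $(\kappa\circ_1\tau\varphi)\circ_{p+1}\tau\psi=(\kappa\circ_2\tau^2\varphi)\circ_{p+1}\tau\psi$, which gives the third.

Taking one of the two cochains in (3.1) to be $\mu$ or $e$ yields the para-cocyclic identities. Finally, $i+q$ applications of (3.1) turn $\varphi\circ_i\psi$ into $\tau^{i+1}\varphi\circ_p\tau^{q+1}\psi$. Another $p-i$ applications give $T\varphi\circ_iT\psi$. ∎

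**Definition 3.4.** A suboperad $P\subset X^\bullet$ is *cyclic* if it contains $\mu$ and $e$, is stable under $\tau$, and $T=1$ on it. A class in $H^3(P)$ is *cyclically trivial* if it is represented by $B\xi_4$, where the cochains $\xi_{2j}\in\bar P^{2j}$ are almost all zero and
$$\delta\xi_{2j}+B\xi_{2j+2}=0\qquad(j\ge2).$$

**Lemma 3.5.** *If $\bar P$ is the linear dual of a mixed complex that degenerates, then every cyclically trivial class is zero.*

*Proof.* Extend a cycle $z_3$ to $z_3,z_5,\dots$. Then
$$(B\xi_4)(z_3)=-\xi_4(bz_5)=(B\xi_6)(z_5)=\dots=0.$$
A cochain that vanishes on all cycles is a coboundary. ∎

## 4. The Cartan homotopy formula and the obstruction cocycle

To use the usual calculus on Hochschild chains, we first realize a cyclic suboperad on an algebra.

**Lemma 4.1.** *Let $P$ be cyclic. There are a $P$-algebra $A$, hence an associative algebra with product $\mu$ and unit $e$, and a linear map $\mathrm{tr}:A\to Z$ to a vector space, with $\mathrm{tr}(aa')=\mathrm{tr}(a'a)$, such that the assignment*
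$$\varphi\mapsto\langle\varphi\rangle,\qquad\langle\varphi\rangle(a_0,\dots,a_p)=\mathrm{tr}\big(a_0\,\varphi(a_1,\dots,a_p)\big)$$
*is injective and satisfies $\langle\tau\varphi\rangle(a_0,\dots,a_p)=\langle\varphi\rangle(a_p,a_0,\dots,a_{p-1})$.*

*Proof.* Let $A=\bigoplus_{m\ge0}P^m\otimes W^{\otimes m}$ be the free $P$-algebra on an infinite-dimensional space $W$. Define $\rho$ on $N^{p+1}$ by $\rho(\kappa\circ_2\varphi)=\kappa\circ_1\varphi$. Then
$$\rho(\xi\circ_{i+1}\psi)=(\rho\xi)\circ_i\psi\qquad(\xi\in N^{p+1},\ 1\le i\le p).\tag{4.1}$$
On $N_P^m=\kappa\circ_2P^{m-1}$ we have $\rho^m=1$. Let $Z$ be the quotient of $\bigoplus_{m\ge1}N^m_P\otimes W^{\otimes m}$ by the relations
$$\rho\xi\otimes w_1\cdots w_m=\xi\otimes w_mw_1\cdots w_{m-1}.$$
For $\chi\in P^m$ with $m\ge1$, the element $\nu\circ_1\chi=\kappa\circ_2(\tau\chi\circ_me)$ lies in $N^m_P$. Put $\mathrm{tr}(\chi\otimes w)=(\nu\circ_1\chi)\otimes w$, and put $\mathrm{tr}=0$ on $P^0$.

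For $\psi\in P^q$ we have $\rho^q(\kappa\circ_1\psi)=\kappa\circ_2\psi$, because $T\psi=\psi$. Applying (4.1) $q$ times gives
$$\rho^q\big((\kappa\circ_1\psi)\circ_{q+1}\varphi\big)=(\kappa\circ_2\psi)\circ_1\varphi,$$
which is the trace property. Definition 3.2 gives $\langle\tau\varphi\rangle(a_0,\dots,a_p)=\mathrm{tr}(\varphi(a_0,\dots,a_{p-1})a_p)$, and the rotation formula follows. Finally, the cyclic group acts freely on words in distinct basis vectors of $W$. Evaluating $\langle\varphi\rangle$ on such vectors therefore recovers $\kappa\circ_2\varphi$, and hence $\varphi$. ∎

Thus $P$ is a space of multilinear forms on $A$. It is stable under rotation and under insertion of elements of $P$ in any argument. The subspace $\bar P$ consists of those forms which are defined on the normalized Hochschild chains of $A$, and $\delta$ and $B$ are the transposes of the Hochschild and Connes operators.

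We use the Cartan homotopy formula [G] in the following transposed form. Consider a unital algebra over a commutative ring, with product $m$. For a normalized Hochschild 2-cochain $\varphi$, let $b_\varphi$ be the transpose of the Hochschild boundary formula with $\varphi$ in place of $m$. To each normalized $p$-cochain $\varphi$ is attached an operator $I_\varphi=\iota_\varphi+S_\varphi$ on normalized forms, linear in $\varphi$. Here
$$(\iota_\varphi\xi)(a_0,a_1,\dots)=\pm\xi(a_0\varphi(a_1,\dots,a_p),a_{p+1},\dots),$$
while $S_\varphi$ has degree $p-2$ and is a signed sum of composites of rotations and insertions of $\varphi$ and $1$. With the overall signs suitably normalized,
$$[b_m+B,I_\varphi]=b_\varphi+I_{\delta_m\varphi}\qquad(p=2),\tag{4.2}$$
where $\delta_m$ is the Hochschild coboundary. For cochains in $\bar P$, these operators preserve $\bar P$.

Call an $n^{th}$-order deformation with $\mu_1,\dots,\mu_n\in\bar P$ *unimodular* if some $e_h\in e+hP^0[h]$ satisfies $b_{\mu_h}e_h\equiv0\pmod{h^{n+1}}$. Since $b_{\mu_h}^2\equiv0\pmod{h^{n+1}}$, we have
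$$b_{\mu_h}e_h\equiv h^k\eta\pmod{h^{k+1}},\quad k\le n\quad\Longrightarrow\quad\delta\eta=0.\tag{4.3}$$
If $H^1(P)=0$, we can therefore correct $e_h$ order by order, and every deformation is unimodular.

**Proposition 4.2.** *The obstruction class of a unimodular deformation is cyclically trivial.*

*Proof.* Let a dot denote $d/dh$. Put $D=b_{\mu_h}+B$ and $I=I_{\dot\mu_h}$, the latter formed with the product $\mu_h$. Both are polynomials in $h$ with coefficients in the endomorphisms of $\bigoplus_p\bar P^p$, and $I$ is even.

Differentiating (2.1) gives $\delta_{\mu_h}\dot\mu_h\equiv-(n+1)h^n\Psi\pmod{h^{n+1}}$. So (4.2), for the associative unital algebra $(A[h]/h^{n+1},\mu_h)$, gives
$$[D,I]\equiv\dot D-(n+1)h^nI_\Psi\pmod{h^{n+1}},$$
where $I_\Psi$ is formed with $\mu$. Since $\mathrm{char}\,K=0$, there is a power series $U$ of even operators with $\dot U=-IU$ and $U(0)=1$. The derivative of $U^{-1}DU$ is $U^{-1}(\dot D-[D,I])U$. Integrating,
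$$U^{-1}DU\equiv\delta+B+h^{n+1}I_\Psi\pmod{h^{n+2}}.$$

Apply this to $U^{-1}e_h$. By hypothesis $De_h\equiv h^{n+1}\eta\pmod{h^{n+2}}$ for some $\eta\in\bar P^1$. The coefficient $\xi$ of $h^{n+1}$ in $U^{-1}e_h$ is a finite sum $\xi_0+\xi_2+\cdots$ of even cochains, and we obtain
$$\eta=(\delta+B)\xi+I_\Psi e.$$
Now $\iota_\Psi e=\pm\Psi$, while $S_\Psi e$ has degree one. The components of degree at least three read $\delta\xi_2+B\xi_4=\mp\Psi$ and $\delta\xi_{2j}+B\xi_{2j+2}=0$ for $j\ge2$. ∎

## 5. Paracyclic objects from graded braided bialgebras

In this section and the next, $K=\mathbb C$. Following [KS3], let $\mathfrak B$ be the linear braided monoidal category freely generated by a graded bialgebra $a=(a_d)_{d\ge0}$ with $a_0$ the unit object. We write $m$, $\Delta$ and $c$ for the product, coproduct and braiding, and we use formal direct sums freely. The objects of $\mathfrak B$ are the products $a_\alpha=a_{\alpha_1}\otimes\dots\otimes a_{\alpha_p}$, where $\alpha$ is a composition, that is, a sequence of positive integers.

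The bialgebra $a$ has an invertible antipode $S$, and
$$Sm=m(S\otimes S)c,\qquad\Delta S=c(S\otimes S)\Delta.\tag{5.1}$$
Let $\theta$ act on $a^{\otimes p}$ as $(S^2)^{\otimes p}$ followed by the full twist in the braid group $\mathrm{Br}_p$. Applying (5.1) twice shows that $\theta$ commutes with $m$ and $\Delta$. It also commutes with braidings, so it is a natural automorphism of the identity functor of $\mathfrak B$.

The bar construction $a^{\otimes\bullet}$ is a simplicial object. Its inner faces are products, its outer faces are counits, and its degeneracies insert units. Let $\lambda:a^{\otimes p}\to a\otimes a^{\otimes p}$ be the diagonal left coaction, and put
$$j=(S\otimes\mathrm{id})\lambda,\qquad t=(\mathrm{id}^{\otimes p}\otimes\varepsilon)j.\tag{5.2}$$
This is dual to the braided Connes–Moscovici construction [KP]. We include a proof because we need the exact value of the monodromy.

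**Lemma 5.1.** *The operators $t$ make $a^{\otimes\bullet}$ paracyclic, with $t^{p+1}=\theta$.*

*Proof.* On $a^{\otimes(p+1)}$ put $r=c_{a^{\otimes p},a}(\mathrm{id}\otimes S^2)$. Take as faces $\partial_0,\dots,\partial_{p-1}$ the products of adjacent factors, put $\partial_p=\partial_0r$, and let degeneracies insert units. By naturality of $c$ and $\theta$ this is a paracyclic object, and $r^{p+1}=\theta$. The map $j$ is split by $\varepsilon\otimes\mathrm{id}$ and commutes with $\theta$. It is therefore enough to show that $j$ commutes with all structure maps.

This is clear for inner faces and degeneracies. For $\partial_0$ it follows from the first identity in (5.1) and the antipode axiom.

To prove $jt=rj$, write the input as $w\otimes z$, with $w$ in $a^{\otimes(p-1)}$. We use Sweedler notation, in which strands of $w$ always pass strands of $z$ by $c$. Then
$$t(w\otimes z)=S(w_{-1}z)\otimes w_0,\qquad j(w\otimes z)=S(w_{-1}z')\otimes w_0\otimes z''.$$
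The second identity in (5.1) and naturality of $c$ give
$$\lambda t(w\otimes z)=(c\otimes\mathrm{id})\big(S(w_{-3}z')\otimes S(w_{-2}z'')w_{-1}\otimes w_0\big).$$
By the first identity, the middle factor is $S(z'')S(w_{-2})w_{-1}$. The two strands $w_{-2},w_{-1}$ now run parallel, so the antipode axiom removes them. What remains is $c_{a^{\otimes p},a}(\mathrm{id}\otimes S)j(w\otimes z)$. Applying $S$ to the first factor gives $jt=rj$. Finally, $\partial_0t=\partial_p$ on the bar construction, which settles the last face. ∎

Fix $d\ge2$. Let $\mathfrak B_d$ be the full subcategory of $\mathfrak B$ on the compositions of $d$. A *module* is a linear functor $M$ from $\mathfrak B_d$ to vector spaces of arbitrary dimension. Applying $M$ to the weight $d$ part of the normalized bar construction gives a complex
$$C_p(M)=\bigoplus_{\alpha\text{ with }p\text{ parts}}M(\alpha),\qquad 1\le p\le d,$$
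with an operator $B$ such that $bB+Bb=1-\theta$. This construction is exact in $M$. We write $H_p(M)$ for its homology and, when $\theta=1$ on $M$, $HC_p(M)$ for its cyclic homology.

We call direct sums of the modules $Q_\beta=\mathrm{Hom}(a_\beta,-)$ *free*. Every module is a quotient of a free one. The next lemma is the braided version of the usual normal form for bialgebra operations (cf. [P]).

**Lemma 5.2.** *The space $Q_\beta(\alpha)$ has a basis consisting of the composites*
$$a_\beta\xrightarrow{\ \Delta_\gamma\ }a_\gamma\xrightarrow{\ u\ }a_{u\gamma}\xrightarrow{\ m\ }a_\alpha,$$
*where $\gamma$ is a refinement of $\beta$ with some number $k$ of parts, $u\in\mathrm{Br}_k$, and $u\gamma$ refines $\alpha$.*

*Proof.* The bialgebra axiom and naturality move coproducts before braids and products after them, so these elements span.

For independence, consider the braided category whose objects are compositions and whose morphisms out of $\beta$ are the pairs $(\gamma,u)$, composed by cabling braids. The refinements make the objects $(i)$, $i\ge1$, together with the unit object, into a graded coalgebra. In the additive linear envelope of this category, the tensor algebra on $\bigoplus_{i\ge1}(i)$ is a graded bialgebra. Evaluate $mu\Delta_\gamma$ on this bialgebra and restrict to the summand $\beta$. The result is $(\gamma,u)$ followed by the inclusion of the summand $u\gamma$. These morphisms are linearly independent. ∎

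We call $k$ the number of *strands* of the basis element. The elements with at least $k$ strands span a submodule $Q_\beta^{\ge k}$. We write $1^d$ for the composition $(1,\dots,1)$.

**Lemma 5.3.** *Every nonzero submodule $M\subset Q_\beta$ has $M(1^d)\ne0$.*

*Proof.* Choose $k$ maximal with $M\cap Q_\beta^{\ge k}\ne0$, and replace $M$ by this intersection. Then each nonzero element of $M$ has a nonzero $k$-strand part.

We first show that $M(\alpha)\ne0$ for some $\alpha$ with $k$ parts. Take $0\ne x\in M(\alpha)$, where $\alpha$ has $p$ parts. Write its $k$-strand part as $\sum_{\gamma,\mathbf k}m\,f_{\gamma,\mathbf k}\Delta_\gamma$, where $f_{\gamma,\mathbf k}\in\mathbb C[\mathrm{Br}_k]$ and $\mathbf k=(k_1,\dots,k_p)$ records how many strands are multiplied in each factor of $a_\alpha$. Fix $\mathbf k$ with some $f_{\gamma,\mathbf k}\ne0$. Apply to $x$ all coproducts that split the $i$th factor into $k_i$ parts for every $i$.

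The $k$-strand part of the result is $\sum_\gamma\mathfrak S_{\mathbf k}f_{\gamma,\mathbf k}\Delta_\gamma$, where $\mathfrak S_{\mathbf k}$ is the sum of the positive braid lifts of $S_{k_1}\times\dots\times S_{k_p}$. Braid groups are left orderable [De], so $\mathbb C[\mathrm{Br}_k]$ has no zero divisors. The result is therefore nonzero.

Now let $\alpha$ have $k$ parts, and let $0\neq x\in M(\alpha)$ have $k$-strand part $\sum x_{\gamma,u}\,u\Delta_\gamma$. If $k=d$ we are done. Otherwise choose $i$ with $\alpha_i\ge2$, and apply all coproducts that split the $i$th factor in two. The result lies in $M\cap Q_\beta^{\ge k+1}=0$. Its $(k+1)$-strand part has the form
$$\sum_{\gamma,u}\ \sum_{l=1}^{\alpha_i-1}x_{\gamma,u}\,u^{(i)}\Delta_{\gamma(u,l)}+(1+\sigma_i)y .$$
Here $\sigma_i$ is the standard braid generator, $u^{(i)}$ is $u$ with the strand ending at $i$ doubled, and $\gamma(u,l)$ is $\gamma$ with the corresponding part split as $(l,\alpha_i-l)$. The last summand comes from the $(k+1)$-strand terms of $x$ having a product in the $i$th factor.

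Modulo the image of $1+\sigma_i$, these terms lie in a space with a basis indexed by pairs consisting of a coset in $\langle\sigma_i\rangle\backslash\mathrm{Br}_{k+1}$ and a refinement of $\beta$. The pair $(\langle\sigma_i\rangle u^{(i)},\gamma(u,l))$ determines $u$, by deleting the strand ending at $i+1$. It then determines $\gamma$ and $l$. Hence all $x_{\gamma,u}$ vanish, a contradiction. ∎

**Proposition 5.4.**

(a) *A natural endomorphism of the identity functor on modules that vanishes on every $M(1^d)$ is zero.*

(b) *If $Q$ is free, then $H_p(Q)=0$ for $p\ne1$, and $\theta-1$ is injective on $Q$.*

(c) *If $Q$ is free and $\bar Q=Q/(\theta-1)Q$, then $HC_p(\bar Q)=0$ for $p\ne1$.*

*Proof.* (a) By Lemma 5.3, its image on each $Q_\beta$ is zero. These modules generate the category.

(b) The complex $C(Q_\beta)$ is a direct sum of subcomplexes indexed by the pairs $(\gamma,u)$. A summand with $k$ strands has as basis the coarsenings of $u\gamma$, that is, the subsets of a set of $k-1$ cuts. For $k\ge2$ it is the augmented chain complex of a simplex, so it is acyclic. For $k=1$ it lies in degree one.

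On $Q_\beta(1^d)=\mathbb C[\mathrm{Br}_d]$, the operator $\theta$ is multiplication by the full twist, so $\theta-1$ is injective there. By Lemma 5.3 it is injective on $Q_\beta$.

(c) By (2.2), $\theta=1$ on $H_\bullet(Q)$. Consider the exact sequence
$$0\to Q\xrightarrow{1-\theta}Q\to\bar Q\to0.$$
It shows that $H_1(\bar Q)=H_1(Q)$, that the connecting map $H_2(\bar Q)\to H_1(Q)$ is bijective, and that there is no other homology. For $x\in C_1(Q)$ we have $bBx=(1-\theta)x$. So $B:H_1(\bar Q)\to H_2(\bar Q)$ is inverse to the connecting map. On the second page of the spectral sequence for $HC_\bullet(\bar Q)$, only $H_1$ in the column $j=0$ remains. ∎

## 6. Perverse sheaves and degeneration

Let $\Sigma=\mathrm{Sym}^d(\mathbb C)$, stratified by multiplicities. Its open stratum $\Sigma^\circ$ has fundamental group $\mathrm{Br}_d$. Let $o$ be the point $d\cdot0$. We allow perverse sheaves to have stalks of arbitrary dimension.

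**Theorem 6.1** (Kapranov–Schechtman). *There is an equivalence $M\mapsto\mathcal E_M$ from modules to perverse sheaves on $\Sigma$ that are smooth along the strata. Naturally in $M$:*

(i) *$\mathcal E_M|_{\Sigma^\circ}$ is the local system of the $\mathrm{Br}_d$-module $M(1^d)$, twisted by the sign character and placed in degree $-d$;*

(ii) *$H^{-p}((\mathcal E_M)_o)=H_p(M)$.*

The equivalence is [KS3, Theorem 1.3], which holds for coefficients in any abelian category. The sheaf $\mathcal E_M$ is the Cousin complex of [KS2, §3], from which (i) and (ii) are read off. Its term in degree $-p$ is a sum, over compositions $\alpha$ with $p$ parts, of direct images from the locus where the imaginary parts have multiplicities $\alpha$. The stalk of that summand at $o$ is $M(\alpha)$, and the differential is given by the products. Compare [KS1, Proposition 4.2.9].

The circle acts on $\Sigma$ by rotating $\mathbb C$. Let $D^b_{S^1}(\Sigma)$ be the equivariant derived category of sheaves, and let $\mathrm{Ind}$ be the left adjoint of the forgetful functor $\mathrm{For}$ [BL, §3.7]. If $\mathrm{act},\mathrm{pr}:S^1\times\Sigma\to\Sigma$ are the action and the projection, then $\mathrm{For}\,\mathrm{Ind}\cong R\,\mathrm{pr}_*\mathrm{act}^*[1]$.

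**Lemma 6.2.** *The complex $\mathrm{For}\,\mathrm{Ind}\,\mathcal E_M$ is a cone of $\theta-1$ on $\mathcal E_M$. If $\mathcal E_M$ underlies an equivariant complex, then $\theta=1$ on $M$.*

*Proof.* The cohomology sheaves of $\mathcal E_M$ are locally constant along orbits. Transport once around the orbits therefore defines a natural automorphism $\theta'$ of $\mathcal E_M$, which is trivial on equivariant complexes. Cutting the circle at a point identifies $R\,\mathrm{pr}_*\mathrm{act}^*\mathcal E_M[1]$ with a cone of $\theta'-1$.

An orbit in $\Sigma^\circ$, suitably oriented, represents the full twist, whose sign is $1$. Thus $\theta'=\theta$ on $M(1^d)$ for all $M$. By Proposition 5.4(a), $\theta'=\theta$. ∎

For an equivariant complex $E$ put $\mathsf h^p(E)=\mathrm{Hom}_{D^b_{S^1}(\Sigma)}(E,\mathbb C_o[p])$, where $\mathbb C_o$ is the skyscraper sheaf at $o$.

**Proposition 6.3.** *If $\mathrm{For}\,E\cong\mathcal E_M$, then $\mathsf h^p(E)\cong HC_p(M)^*$ for all $p$.*

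*Proof.* By Theorem 6.1(ii), the Gysin sequence reads
$$\cdots\to\mathsf h^{p-2}(E)\to\mathsf h^p(E)\to H_p(M)^*\to\mathsf h^{p-1}(E)\to\cdots$$
Since $\mathsf h^p(E)=0$ for $p\ll0$, it follows that $\mathsf h^p(E)=0$ for $p\le0$ and that $\mathsf h^1(E)=H_1(M)^*$ naturally. The same statements hold for $HC_p(M)^*$.

Put $E_0=E$ and $M_0=M$. Given $E_i$ lying over $\mathcal E_{M_i}$, choose a surjection $Q_i\to M_i$ with $Q_i$ free. By adjunction it gives a morphism $\mathrm{Ind}\,\mathcal E_{Q_i}\to E_i$, which we complete to a triangle
$$E_{i+1}\to\mathrm{Ind}\,\mathcal E_{Q_i}\to E_i\to E_{i+1}[1].$$
By Lemma 6.2 and Proposition 5.4(b), the middle term lies over $\mathcal E_{\bar Q_i}$. The map $\bar Q_i\to M_i$ is onto, since $Q_i\to M_i$ factors through it. Hence the triangle lies over an exact sequence
$$0\to M_{i+1}\to\bar Q_i\to M_i\to0$$
of modules on which $\theta=1$.

For $p\ge2$, Proposition 5.4 gives
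$$\mathsf h^p(\mathrm{Ind}\,\mathcal E_{Q_i})=H_p(Q_i)^*=0,\qquad HC_p(\bar Q_i)=0.$$
Dimension shifting in the two families of long exact sequences now identifies both $\mathsf h^p(E)$ and $HC_p(M)^*$, for $p\ge2$, with the cokernel of $H_1(\bar Q_{p-2})^*\to H_1(M_{p-1})^*$. ∎

**Theorem 6.4.** *Let $M$ be a finite-dimensional module on which $\theta=1$. Suppose that $M$ is generated by $M(1^d)$, that no nonzero submodule vanishes at $1^d$, and that $\mathrm{Br}_d$ acts on $M(1^d)$ through a finite group. Then the mixed complex $C(M)$ degenerates.*

*Proof.* The sheaf $\mathcal E_M$ has no nonzero subobject or quotient supported off $\Sigma^\circ$. It is thus the intermediate extension of a local system. The monodromy group $\Gamma$ of this local system is finite, and the full twist is trivial in $\Gamma$.

Let $\pi:Y\to\Sigma$ be the normalization of $\Sigma$ in the corresponding $\Gamma$-covering of $\Sigma^\circ$. Then $\mathcal E_M$ is a summand of a finite sum of copies of $\pi_*IC_Y$. So it suffices to prove degeneration for the module $M'$ with $\mathcal E_{M'}=\pi_*IC_Y$.

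Since the full twist is trivial in $\Gamma$, the scaling action of $\mathbb C^*$ lifts to the covering, and hence to $Y$. Thus $\pi_*IC_Y$ underlies an equivariant complex $E$. The graded domain $\mathcal O(Y)$ is finite over the positively graded ring $\mathcal O(\Sigma)$. Therefore $Y$ is a weighted cone, with vertex $y$, over a projective variety $\bar Y$ of dimension $d-1$.

We recall the computation of the equivariant stalk of such a cone [BL, §14]. In unshifted degrees, $IH^i(Y)=0$ for $i\ge d$. For $i<d$ we have
$$IH^i(Y)=IH^i(Y\setminus y),\qquad IH^i_{S^1}(Y)=IH^i_{S^1}(Y\setminus y)=IH^i(\bar Y).$$
In the Gysin sequence
$$IH^i(\bar Y)\to IH^i(Y\setminus y)\to IH^{i-1}(\bar Y)\to IH^{i+1}(\bar Y),$$
the last map is multiplication by a nonzero multiple of an ample class. By the hard Lefschetz theorem for intersection cohomology [BBD], it is injective for $i<d$. So $IH^\bullet_{S^1}(Y)\to IH^\bullet(Y)$ is onto.

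As $IH^\bullet(Y)$ is the stalk at the vertex, every class in the stalk $E_o$ lifts to an equivariant class. Lifting a basis gives an equivariant isomorphism $E_o\cong\bigoplus_qH_q(M')[q]$ with a constant complex. Hence
$$\mathsf h^p(E)=\bigoplus_{j\ge0}H_{p-2j}(M')^*.$$
By Proposition 6.3, the equality (2.3) holds for $C(M')$. ∎

## 7. Higher-order obstructions

We begin with the refinement of [E, Theorem 8.1] for pseudofunctors with adjoints.

**Theorem 7.1.** *Let $\mathrm{char}\,K=0$, and let $\mathcal F:\mathfrak C\to\mathfrak D$ be a $K$-linear unitary pseudofunctor. Suppose that all 1-morphisms of $\mathfrak C$ have both adjoints, that the monodromy $T$ has finite order, and that $H^1(\mathcal F)=0$. Then the $T$-invariant cochains compute $H^\bullet(\mathcal F)$, and the obstruction class of every $n^{th}$-order deformation of $\mathcal F$ is cyclically trivial.*

*Proof.* By Proposition 3.3, the $T$-invariants form a cyclic suboperad $P$. It has a complementary subcomplex on which $1-T$ is invertible, and this complement is acyclic by (2.2). So Lemma 2.1 applies, and $H^1(P)=0$. By (4.3) the deformation is unimodular, and Proposition 4.2 concludes the proof. ∎

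Let now $H$ be a Hopf algebra with bijective antipode, and let $\mathcal F_H$ be the forgetful functor on finite-dimensional right $H$-comodules. Then $X^p(\mathcal F_H)=(H^{\otimes p})^*$, $\mu=\varepsilon\otimes\varepsilon$, and
$$(\varphi\circ_i\psi)(x_1,x_2,\dots)=\varphi(x_1,\dots,x_i'\cdots x'_{i+q-1},\dots)\,\psi(x''_i,\dots,x''_{i+q-1}).\tag{7.1}$$
The cohomology is $\mathrm{Ext}_H(K,K)$. An invertible $\sigma\in X^2$ with $\sigma\circ_1\sigma=\sigma\circ_2\sigma$ and $\sigma\circ_ie=\mathbf 1$ is a (right) *Hopf 2-cocycle*. The forgetful functor with the monoidal structure $\sigma$ is identified with $\mathcal F_{H^\sigma}$, where $H^\sigma$ is the coalgebra $H$ with the product
$$x*y=\sigma^{-1}(x',y')\,x''y''\,\sigma(x''',y''').$$

A colinear form $\alpha$ on a tensor product of two comodules satisfies $\alpha(v_{(0)}\otimes w)v_{(1)}=\alpha(v\otimes w_{(0)})S(w_{(1)})$. Substituting this in Definition 3.2 gives
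$$(\tau\varphi)(x_1,\dots,x_p)=\varphi\big(S(x_1'\cdots x'_{p-1}x_p),x_1'',\dots,x''_{p-1}\big).\tag{7.2}$$
The proof of Lemma 5.1 does not use the grading, so it shows that $T$ is the transpose of $(S^2)^{\otimes p}$. If $\dim H<\infty$, then $S$ has finite order [R]. Moreover $H^1(\mathcal F_H)$ is the space of primitive elements of $H^*$, which is zero in characteristic zero. Thus Theorem 7.1 applies to every finite-dimensional Hopf algebra.

From now on $K=\mathbb C$. Let $L$ be a semisimple Hopf algebra, and let $V$ be a finite-dimensional Yetter–Drinfeld module over $L$. We say that $V$ has *finite braid monodromy* if each $\mathrm{Br}_d$ acts on $V^{\otimes d}$ through a finite group. This always holds for $L=\mathbb CG$ with $G$ finite, because a pure braid acts on each $V_{g_1}\otimes\dots\otimes V_{g_d}$ by an element of $G^d$. It also holds for $L=(\mathbb CG)^*$, by duality.

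Let $R=T(V)/I$ be the Nichols algebra of $V$. Thus $R$ is generated by $R_1=V$, and the iterated coproducts $R_d\to V^{\otimes d}$ are injective. Let $H=R\#L$ be its bosonization, and let $M_d$ be the module $\alpha\mapsto R_{\alpha_1}\otimes\dots\otimes R_{\alpha_p}$. Finally, let $X_L^p\subset X^p(\mathcal F_H)$ consist of the forms that factor through
$$\mathbb C\otimes_LH\otimes_L\dots\otimes_LH\otimes_L\mathbb C.$$

**Lemma 7.2.** *The spaces $X_L^p$ form a $\tau$-stable suboperad, whose inclusion in $X^\bullet(\mathcal F_H)$ is a quasi-isomorphism. Restriction identifies it, as a para-cocyclic module, with $\mathrm{Hom}_L(R^{\otimes\bullet},\mathbb C)$, where $R^{\otimes\bullet}$ has the structure of Lemma 5.1.*

*Proof.* Stability follows directly from (7.1) and (7.2). The complex $X_L^\bullet$ is the Hochschild complex of $H$ relative to the separable subalgebra $L$, so it has the same cohomology. Restriction to $R^{\otimes p}$ identifies $X_L^p$ with $\mathrm{Hom}_L(R^{\otimes p},\mathbb C)$, compatibly with cofaces and codegeneracies.

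For $x\in R$, with braided coproduct $x^{(1)}\otimes x^{(2)}$, we have
$$\Delta_H(x)=x^{(1)}(x^{(2)})_{(-1)}\otimes(x^{(2)})_{(0)},\qquad S_H(x)=S_L(x_{(-1)})S_R(x_{(0)}).$$
Put $\vartheta=\mathrm{id}\otimes\varepsilon:H\to R$. The second formula gives $\varphi(S_Hz,\dots)=\varphi(S_R\vartheta z,\dots)$ for $\varphi\in X_L^p$ and $z\in H$. The first shows that $\vartheta\otimes\mathrm{id}$ carries the diagonal $H$-coaction on $R^{\otimes p}$ to the braided coaction $\lambda$. So (7.2) restricts to the transpose of the operator $t$ in (5.2). ∎

We can now prove the main result.

**Theorem 7.3.** *Let $V$ be a finite-dimensional Yetter–Drinfeld module over a semisimple complex Hopf algebra $L$, with finite braid monodromy. Let $H$ be the bosonization of its Nichols algebra. For every $n\ge1$, the obstruction cocycle of every $n^{th}$-order deformation of $\mathcal F_H$ is a coboundary. Hence every such deformation extends to a formal deformation.*

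*Proof.* Let $d\ge2$. By the defining properties of $R$, the module $M_d$ is generated by $M_d(1^d)=V^{\otimes d}$ and has no nonzero submodule vanishing at $1^d$. In particular, $\theta$ has finite order on $M_d$. The semisimple algebra $L$ acts on $M_d$ by module endomorphisms. Hence $M'_d=\mathbb C\otimes_L(M_d)^\theta$ is a direct summand of $M_d$, and it satisfies the hypotheses of Theorem 6.4.

Let $P$ be the cyclic suboperad of $T$-invariants in $X_L^\bullet$. By (2.2), applied in each weight, and Lemma 7.2, the inclusion $P\subset X^\bullet(\mathcal F_H)$ is a quasi-isomorphism. Moreover, $\bar P$ is the dual of the direct sum of the mixed complexes $C(M'_d)$, $d\ge2$, and of two complexes of weights $0$ and $1$, each concentrated in a single degree. All of these degenerate. By Lemma 3.5, every cyclically trivial class in $H^3(P)$ is zero.

By Lemma 2.1 we may assume $\mu_1,\dots,\mu_n\in\bar P$. We claim that the deformation is then unimodular, with $e_h=e$. A normalized 2-cochain has components only in weights $\ge2$, and all our operations preserve weight. So the same is true of each $b_{\mu_k}e$. By (4.3), the first nonzero one would be a 1-cocycle, that is, a form on $R_{>0}$ vanishing on products. This is impossible, because $R_{\ge2}$ is spanned by products.

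By Proposition 4.2 the obstruction class is cyclically trivial, and so it is zero. ∎

**Corollary 7.4.** *If in addition $\dim H<\infty$, the scheme of Hopf 2-cocycles of $H$ is smooth. Thus all obstructions vanish for every monoidal structure on the forgetful functor. The same holds for the scheme of Drinfeld twists of $H$.*

*Proof.* The $n$-jets of this scheme at $\sigma$ are the normalized $n^{th}$-order deformations of $\mathcal F_{H^\sigma}$. A complex scheme of finite type is smooth at a point where all jets extend. Indeed, suppose its ideal in a minimal local embedding contains an element with initial form $f$ of degree $k\ge2$. Then a line on which $f\neq0$ is a $(k-1)$-jet that does not extend.

The grading of $H$ gives an action of $\mathbb C^*$ on the scheme. Each $\sigma$ has as a limit its degree zero part $\sigma_0$, which is pulled back from a cocycle on $L$. The Hopf algebra $L^{\sigma_0}$ is cosemisimple, hence semisimple. Twisting gives a braided equivalence between the Yetter–Drinfeld categories of $L$ and $L^{\sigma_0}$, and $H^{\sigma_0}$ is the bosonization of the Nichols algebra of the image of $V$ [MO]. This image again has finite braid monodromy.

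By Theorem 7.3, $\sigma_0$ is a smooth point. The smooth locus is open and $\mathbb C^*$-stable, so it contains $\sigma$. Finally, twists of $H$ are cocycles of $H^*$, which is the bosonization of the Nichols algebra of $V^*$ over $L^*$. ∎

**Corollary 7.5.** *For $H$ as in Theorem 7.3, the Gerstenhaber bracket of $\mathrm{Ext}_H(\mathbb C,\mathbb C)$ is zero.*

*Proof.* By [Me], the cohomology of a cyclic operad with multiplication is a Batalin–Vilkovisky algebra: its bracket measures the failure of $B$ to be a derivation. For the operad $P$ in the proof of Theorem 7.3, degeneration gives $B=0$ on cohomology. ∎

For the last consequence let $L=\mathbb CG$. A *lifting* of $H$ is a Hopf algebra whose associated graded for the coradical filtration is isomorphic to $H$. Let $\mathrm{Rel}_d=I_d/(VI_{d-1}+I_{d-1}V)$ be the Yetter–Drinfeld module of minimal relations of degree $d$. The hypothesis in (b) below comes from the infinitesimal theory of liftings [MW].

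**Corollary 7.6.** *Let $G$ be a finite group, $V$ a finite-dimensional Yetter–Drinfeld module over it, and $H=R\#\mathbb CG$.*

(a) *For every homogeneous $G$-invariant normalized Hochschild 2-cocycle $f$ on $R$, there is a Hopf 2-cocycle $\varepsilon\otimes\varepsilon+f+(\text{terms of higher weight})$ on $H$.*

(b) *If there is no nonzero Yetter–Drinfeld map $\mathrm{Rel}_d\to V$ for any $d$, then every lifting of $H$ is isomorphic to some $H^\sigma$.*

*Proof.* (a) Consider a deformation $\mu+\sum_{k\le n}h^k\sigma_k$ with $\sigma_k\in\bar X_L^2$ of weight $k$. Its obstruction has weight $n+1$. By Theorem 7.3 and Lemma 7.2, the deformation extends by a term of the same kind. The resulting sum $\sigma=\mu+\sum_k\sigma_k$ is finite on each element of $H\otimes H$, and it is a Hopf 2-cocycle. Apply this to $\mu+h^df$, where $d$ is the weight of $f$.

(b) Let $A$ be a lifting, and let $\mathcal T=T(V)\#\mathbb CG$, filtered by degree. Lift $V$ equivariantly to skew-primitive elements of $A$. This gives a Hopf surjection $\mathcal T\to A$ whose kernel $J$ satisfies $\mathrm{gr}\,J=I\#\mathbb CG$. For $\sigma$ as in (a), the identity of $V$ and $G$ likewise gives $\pi_\sigma:\mathcal T\to H^\sigma$, with kernel $J^\sigma$ having the same associated graded.

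Suppose $J_{<d}=J^\sigma_{<d}$. This holds for $d=2$ and $\sigma=\mu$. For $r\in I_d$ of $G$-degree $g$, choose $\tilde r\in J$ with leading term $r$, and put $D(r)=\pi_\sigma(\tilde r)$. This is independent of the choice and defines a $G$-equivariant map on $\mathrm{Rel}_d$. The element $\Delta\tilde r-\tilde r\otimes1-g\otimes\tilde r$ lies in $J_{<d}\otimes\mathcal T_{<d}+\mathcal T_{<d}\otimes J_{<d}$. So $D(r)$ is skew-primitive, and
$$D(r)=\chi(r)(1-g)+v(r),\qquad v(r)\in V_g,$$
where we set $\chi(r)=0$ if $g=1$. The map $v$ is a Yetter–Drinfeld map, hence zero, and $\chi$ is $G$-invariant.

The weight $d$ part of $\mathrm{Ext}^2_R(\mathbb C,\mathbb C)$ is $\mathrm{Rel}_d^*$, a cocycle being evaluated on the image of $r$ in $V\otimes R_{d-1}$. Choose an invariant cocycle $f$ representing $\chi$. Replace $\sigma_d$ by $\sigma_d+f$ and extend as in (a). This leaves $\pi_\sigma$ unchanged on $\mathcal T_{<d}$. On a word $v_1\cdots v_d$ of $G$-degree $g$, it changes $\pi_\sigma$ by $-f(v_1,v_2\cdots v_d)(1-g)$. Now $D=0$, so $J_{\le d}\subset J^\sigma_{\le d}$, and equality follows by dimension.

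The component of $\sigma$ in each weight eventually stabilizes. In the limit $J=J^\sigma$, so $A\cong H^\sigma$. ∎

We end with two examples, in which $\omega$ is a primitive cube root of unity.

**Example 7.7.** The obstruction space in Theorem 7.3 can be nonzero. Let $G=(\mathbb Z/3)^3$, with generators $g_i$. Let $V$ have basis $x_j\in V_{g_j}$, with $g_i\cdot x_j=q_{ij}x_j$, where the rows of $(q_{ij})$ are
$$(\omega,\omega,\omega),\qquad(\omega^2,\omega,1),\qquad(\omega^2,1,\omega).$$
Then $R$ is a quantum linear space of dimension $27$. The classes dual to the relations $x_j^3$ are invariant, and so is $x_1^*x_2^*x_3^*$. Hence both $H^2(\mathcal F_H)$ and $H^3(\mathcal F_H)$ are nonzero.

**Example 7.8.** Theorem 7.3 fails for general connected graded $R$, and the obstructions in Theorem 7.1 can be nonzero. Let $\mathfrak n$ be the Lie algebra with basis $x_1,x_2,x_3,y_1,y_2$ and only nonzero bracket $[x_1,x_2]=x_3$. Let $\mathbb Z/3$ act by $\omega$ on $x_1,x_2$ and by $\omega^2$ on the other basis vectors. Put $H=\mathcal O(\exp\mathfrak n)\#\mathbb C[\mathbb Z/3]$, with trivial coaction.

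Then $S^2=1$ and $H^\bullet(\mathcal F_H)=(\Lambda^\bullet\mathfrak n)^{\mathbb Z/3}$, so $T=1$ and $H^1(\mathcal F_H)=0$. The obstruction to extending the first-order deformation $r=x_1\wedge y_1+x_2\wedge y_2$ is a nonzero multiple of its Schouten bracket (cf. [BD]). This bracket is $[r,r]=\pm2\,x_3\wedge y_1\wedge y_2\ne0$.
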